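\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{On the Exact Complexity of Bilevel and Multilevel\\ Quadratic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of $k$-level programs with continuous variables and linear constraints, for every fixed $k$ and every assignment of linear, convex quadratic or arbitrary quadratic objectives to the levels. With linear objectives, each level but the last is known to contribute one Boolean quantifier. First, we show that a convex quadratic objective at an intermediate level, or a nonconvex one at the last level, makes every level above it contribute a quantifier over the \emph{real numbers}, and we prove matching upper bounds. In particular, trilevel convex and bilevel nonconvex quadratic programming are both complete for $\exists\R^{\NP}$, the existential theory of the reals with an $\NP$ oracle. Hardness requires neither coupling constraints nor unbounded variables. Second, we show that pessimistic bilevel quadratic programming is complete for the same class even with a linear follower, whereas the optimistic problem is then $\NP$-complete. Finally, we prove that fixing the number of variables at the upper levels returns every optimistic problem to the ordinary polynomial hierarchy, where one variable per upper level already gives completeness.
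\end{abstract}

\section{Introduction}\label{sec:intro}

Replacing a linear objective by a quadratic one usually leaves an optimization problem combinatorial in nature. Convex quadratic programs are polynomially solvable~\cite{KTK}. Nonconvex ones belong to $\NP$, because they have rational solutions of polynomial size~\cite{Vavasis}. Quadratic \emph{constraints} behave differently. Their solutions can have exponential algebraic degree, and their feasibility problem is complete for the class $\exists\R$, the existential theory of the reals. Alternating real quantifiers define the \emph{real polynomial hierarchy} $\Sigma_1\R=\exists\R,\Sigma_2\R,\dots$; see~\cite{SS}. Even $\exists\R$ is not known to lie in the ordinary polynomial hierarchy, and was only recently placed in the counting hierarchy; see, e.g.,~\cite{Meiburg}.

This paper asks on which side of this divide \emph{hierarchical} problems with quadratic objectives and linear constraints fall. Ketkov and Prokopyev~\cite{KP} showed that, in fixed follower dimensions, a quadratic follower objective can make a polynomially solvable bilevel problem $\NP$-hard. They also raised the question of matching upper bounds. We settle the question of exact complexity when the dimensions are unrestricted, for any fixed number of levels, and then determine the effect of fixing the dimensions of the upper levels.

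\subsection{Multilevel Quadratic Programs}

Let $k\ge2$ be fixed. Level $i$ controls $\bz_i\in\R^{n_i}$, and the levels move in the order $1,\dots,k$. Level $i$ is given by a rational polyhedron $Z_i$ in the space of $\bz=(\bz_1,\dots,\bz_k)$ and a rational polynomial $f_i(\bz)$ of degree at most two. Its feasible set $F_i$ and its optimal set $S_i$ are defined by $F_k:=Z_k$ and
\begin{subequations}\label{eq:sets}
\begin{align}
S_i&:=\big\{\bz\in F_i:\ f_i(\bz)\le f_i(\bz')\ \text{ for all }\bz'\in F_i\text{ with }\bz'_{<i}=\bz_{<i}\big\},\label{eq:S}\\
F_{i-1}&:=Z_{i-1}\cap S_i .
\end{align}
\end{subequations}
The optimistic \emph{multilevel quadratic program} is
\[
[\textbf{MQP}]:\qquad \min\big\{f_1(\bz):\ \bz\in F_1\big\}.
\]
All complexity statements refer to its threshold version: given $\tau\in\mathbb{Q}$, is there $\bz\in F_1$ with $f_1(\bz)\le\tau$? A constraint of $Z_i$ that involves $\bz_{>i}$ is a \emph{coupling constraint}.

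With linear objectives, the problem is $\Sigma^p_{k-1}$-hard by a theorem of Jeroslow~\cite{Jeroslow}; see also~\cite{Blair}. Membership in this class was proved by Buchheim~\cite{Buchheim} for $k=2$ and by Sugishita and Carvalho~\cite{SC2} for all $k$. Bolte et al.~\cite{Bolte} showed that bilevel programs with polynomial objectives are $\Sigma^p_2$-hard and that, with unrestricted degree, they represent all semialgebraic functions. We are not aware of a classification for quadratic objectives.

To state ours, let $\Sigma[a,b]$ be the class defined by $a$ real quantifier blocks followed by $b$ Boolean ones (see Section~\ref{sec:def}). Thus $\Sigma[0,b]=\Sigma^p_b$, and for $a\ge1$ the class $\Sigma[a,b]$ is $\Sigma_a\R$ with a $\Sigma^p_b$ oracle. Our main results are as follows (see Table~\ref{tab:main}).
\begin{itemize}
\item If the last objective may be nonconvex, then [\textbf{MQP}] is $\Sigma[k-1,1]$-complete, whatever the form of the other objectives.
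\item If the last objective is linear or convex, then [\textbf{MQP}] is $\Sigma[q-1,k-q]$-complete. Here $q$ is the last of the levels $1,\dots,k-1$ that may have a quadratic objective, and $q=1$ if there is none. Requiring that objective to be convex makes no difference.
\item Hardness holds with at most one nonlinear objective, with all variables in $[0,1]$, without coupling constraints, and with an optimal value known to be one of two consecutive integers.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcccc@{}}
\toprule
Objectives & $k=2$ & $k=3$ & any $k$ & any $k$, fixed $n_1,\dots,n_{k-1}$\\
\midrule
Linear & $\NP$ & $\Sigma^p_2$ & $\Sigma^p_{k-1}$ \cite{Jeroslow,SC2} & $\boldsymbol{\Sigma^p_{k-1}}$\\
Convex quadratic & $\NP$ & $\boldsymbol{\exists\R^{\NP}}$ & $\boldsymbol{\Sigma[k-2,1]}$ & $\boldsymbol{\Sigma^p_{k-1}}$\\
Arbitrary quadratic & $\boldsymbol{\exists\R^{\NP}}$ & $\boldsymbol{\Sigma[2,1]}$ & $\boldsymbol{\Sigma[k-1,1]}$ & $\boldsymbol{\Sigma^p_{k}}$\\
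\bottomrule
\end{tabular}
\caption{The class for which [\textbf{MQP}] is complete when all objectives have the same type. Bold entries follow from Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:fixed}.}
\label{tab:main}
\end{table}

Hence linear and convex quadratic objectives lead to the same class for one and two levels, but to complete problems in two different hierarchies from three levels on. This limits what reformulations can achieve. A polynomial-time exact reformulation of trilevel convex quadratic programs as mixed-binary linear programs, with \emph{any} fixed number of levels, would place $\exists\R$ in the polynomial hierarchy, since the latter programs lie in it~\cite{SC2}. Unconditionally, the optimal value of a trilevel convex quadratic program can have exponential algebraic degree (Corollary~\ref{cor:alg}).

\subsection{Pessimistic Programs and Fixed Dimensions}

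Tie-breaking and dimension are the two other sources of complexity transitions studied in~\cite{KP}. Both also affect the transition between the two hierarchies.
\begin{itemize}
\item Pessimistic bilevel quadratic programming is $\exists\R^{\NP}$-complete, even with a linear follower and no coupling constraints. The optimistic problem with a linear follower is $\NP$-complete.
\item If $n_1,\dots,n_{k-1}$ are fixed, then every real quantifier in our classification becomes Boolean, but none disappears. This holds even for $n_1=\dots=n_{k-1}=1$. The bilevel linear case of this statement is due to Sugishita and Carvalho~\cite{SC1}.
\end{itemize}

Section~\ref{sec:def} defines the complexity classes. Sections~\ref{sec:upper} and~\ref{sec:lower} prove membership and hardness, respectively. Section~\ref{sec:variants} treats pessimistic programs and fixed dimensions, and Section~\ref{sec:conclusion} lists open questions.

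\textbf{Notation.} We write $\bz_{<i}$ for $(\bz_1,\dots,\bz_{i-1})$, and use $\bz_{\le i}$ and $\bz_{>i}$ similarly. The \emph{fiber} of a set $D$ over $\bx$ is $D_{\bx}:=\{\by:(\bx,\by)\in D\}$. The Euclidean norm is $\|\cdot\|$, and $\mathbf 1$ is the all-ones vector. Size means binary encoding length. All reductions are polynomial-time many-one reductions.

\section{Complexity of Multilevel Quadratic Programs}

\subsection{Problem Definition and Complexity Classes}\label{sec:def}

A \emph{problem type} specifies $k$ and, for each level, whether its objective is linear, convex quadratic or arbitrary quadratic. Each of these three classes contains the preceding ones. Put $r:=k$ if the last objective is arbitrary quadratic, and $r:=k-1$ otherwise. Let $q$ be the largest index $i\le r$ whose objective is not required to be linear, with $q:=1$ if there is none. We prove that [\textbf{MQP}] is complete for $\Sigma[q-1,\,r-q+1]$.

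A \emph{sign algorithm} receives a binary string and a real vector $\bx$, and runs in time polynomial in the length of the string. It accesses $\bx$ only through queries: it writes down an integer polynomial whose degree is bounded by a constant, and obtains the sign of that polynomial at $\bx$. A language belongs to $\Sigma[a,b]$ if, for some sign algorithm, an instance $I$ is in the language exactly when
\begin{equation}\label{eq:class}
\exists\bx_1\,\forall\bx_2\cdots Q_a\bx_a\ \ Q_{a+1}\bw_1\cdots Q_{a+b}\bw_b:\quad\text{the algorithm accepts }(I,\bw;\bx).
\end{equation}
Here all $a+b$ quantifiers alternate, the $\bx_i$ are real vectors, and the $\bw_j$ are binary vectors, all of polynomial length. A real block can simulate a Boolean one through the signs of its coordinates. Hence
\[
\Sigma_a\R\ \cup\ \Sigma^p_{a+b}\ \subseteq\ \Sigma[a,b]\ \subseteq\ \Sigma_{a+b}\R .
\]
If the algorithm may also query a free real vector, we call \eqref{eq:class} a $\Sigma[a,b]$ \emph{predicate} of that vector. Its negation is a $\Pi[a,b]$ predicate. A predicate is \emph{linear} if all queries have degree at most one.

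We use the following form of quantifier elimination \cite[Theorem~14.16]{BPR}.
\begin{itemize}
\item[\textbf{QE.}] Consider a formula with one block of $n$ quantified real variables and $\ell$ free variables, whose polynomials have degree at most $d\ge2$ and integer coefficients of size at most $L$. It is equivalent, over every real closed field, to a quantifier-free formula whose polynomials have degree $d^{O(n)}$ and integer coefficients of size $Ld^{O(n(\ell+1))}$.
\end{itemize}
These two bounds do not depend on the number of polynomials, and we never compute the resulting formula.

The membership results for [\textbf{MQP}] need no assumption on the instance. The instances in all hardness results satisfy the following one.
\begin{itemize}
\item[\textbf{A1.}] There are no coupling constraints, and $f_i$ does not involve $\bz_{<i}$. Whenever $\bz_{<i}$ satisfies the constraints of the levels $1,\dots,i-1$, the constraints of level $i$ define a nonempty bounded set of decisions $\bz_i$.
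\end{itemize}

\subsection{Membership Result}\label{sec:upper}

We first show that a real quantifier can be made Boolean if it is constrained by linear conditions and a single quadratic inequality. This combines the argument of Vavasis~\cite{Vavasis} with the elimination of real quantifiers in the additive setting~\cite{Sontag,CK}.

A \emph{cell of size $L$} is a set $D\subseteq\R^p\times\R^n$ defined by finitely many linear equations and strict linear inequalities, with coefficients of size at most $L$. Their number may be exponential. Let $\mathbf E$ be the coefficient matrix of $\by\in\R^n$ in the equations. For a quadratic polynomial $g(\bx,\by)$ with coefficients of size at most $L$, put
\[
D[g]:=\{(\bx,\by)\in D:\ \nabla_{\by}g(\bx,\by)\perp\ker\mathbf E\}.
\]
Since $\ker \mathbf E$ has a basis of polynomial size, $D[g]$ is a cell of size polynomial in $L+p+n$. Moreover,
\begin{equation}\label{eq:stat}
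\text{$D[g]_{\bx}$ contains all minimizers of $g(\bx,\cdot)$ on $D_{\bx}$, and $g(\bx,\cdot)$ is constant on $D[g]_{\bx}$.}
\end{equation}
The first claim holds because $D_{\bx}$ is relatively open. The second follows from the identity $g(\bx,\by')-g(\bx,\by)=\frac12(\nabla_{\by}g(\bx,\by)+\nabla_{\by}g(\bx,\by'))^\top(\by'-\by)$.

\begin{lemma}\label{lem:test}
Let $D$ and $g$ be as above, and let $\bx\in\R^p$, $t\in\R$ and $\lhd\in\{<,\le\}$. Suppose that some $\by\in D_{\bx}$ satisfies $g(\bx,\by)\lhd t$. Then there are rational affine maps $\mu,\nu$ of size polynomial in $L+p+n$ such that
\begin{equation}\label{eq:test}
\by=(1-\varepsilon)\,\mu(\bx,\rho)+\varepsilon\,\nu(\bx)
\end{equation}
has the same two properties for all sufficiently large $\rho$ and, given $\rho$, all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
First, every nonempty fiber of a cell contains a point $\nu(\bx)$, with $\nu$ affine and of polynomial size. Indeed, maximize a common slack $s\le1$ of the strict inequalities. The optimum is positive and is attained on a minimal face, which is the solution set of at most $n+1$ of the constraints written as equations. Cramer's rule gives $\nu$.

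If $g(\bx,\cdot)$ attains its minimum on $D_{\bx}$, apply this observation to $D[g]$ and take $\mu=\nu$. By \eqref{eq:stat}, the resulting point is a minimizer.

Otherwise, some point of $D_{\bx}$ has value less than $t$. For large $\rho$, the minimum of $g(\bx,\cdot)$ over the polytope $\operatorname{cl}(D_{\bx})\cap[-\rho,\rho]^n$ is therefore less than $t$. It is attained in the relative interior of a face, which is the fiber of a cell over $(\bx,\rho)$. By the previous paragraph, it is attained at a point $\mu(\bx,\rho)$ with $\mu$ of polynomial size. There are finitely many such maps, so one of them satisfies $\mu(\bx,\rho)\in\operatorname{cl}(D_{\bx})$ and $g(\bx,\mu(\bx,\rho))<t$ for an unbounded set of values of $\rho$. These conditions are polynomial inequalities in $\rho$, and hence hold for all large $\rho$. Finally, choose $\nu(\bx)\in D_{\bx}$. The point \eqref{eq:test} lies in $D_{\bx}$ for all $\varepsilon\in(0,1]$, and its value is less than $t$ for small $\varepsilon$.
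\end{proof}

We call \eqref{eq:test} a \emph{test point}. It is specified by polynomially many bits, and a sign algorithm can be run on it using queries to $\bx$ only. Indeed, after substituting \eqref{eq:test}, a query becomes a polynomial in $\varepsilon$ and $\rho$. Its coefficients are polynomials in the remaining real variables, of no larger degree than the query. Its eventual sign is that of the first nonzero coefficient, in the order of increasing powers of $\varepsilon$ and then decreasing powers of $\rho$. Only finitely many queries are possible for a given instance, so these eventual signs are all realized at one actual point.

\begin{theorem}\label{thm:upper}
For every problem type, \textup{[\textbf{MQP}]} belongs to $\Sigma[q-1,\,r-q+1]$.
\end{theorem}

\begin{proof}
We first show, for $i=r,r-1,\dots,q$, that $F_i$ is described both by a linear $\Sigma[0,s]$ predicate and by a linear $\Pi[0,s]$ predicate, where $s=r-i+1$.

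Let $i=r$. If $r=k$, then $F_r$ is a polyhedron and the claim is immediate. If $r=k-1$, then $F_r=Z_r\cap S_k$ and $f_k$ is convex. A point $\bz\in Z_k$ lies in $S_k$ if and only if it has KKT multipliers. Given their support, the multipliers range over the fiber of a cell over $\bz$, so they can be guessed in the form $\nu(\bz)$. This gives a linear $\Sigma[0,1]$ predicate. Also, $\bz\in Z_k$ lies outside $S_k$ if and only if $\nabla_{\bz_k}f_k(\bz)^\top\bd<0$ for some feasible direction $\bd$. The cone of feasible directions has rational generators of polynomial size, which gives a linear $\Pi[0,1]$ predicate.

Suppose that the claim holds for $F_i$. Membership in $F_i$ then depends only on the signs of affine forms of polynomial size, so $F_i$ is a union of cells of polynomial size. By Lemma~\ref{lem:test}, the statement
\[
\exists\by:\quad(\bz_{<i},\by)\in F_i\ \text{ and }\ f_i(\bz_{<i},\by)<f_i(\bz)
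\]
holds if and only if it holds for a test point. We merge the guess of the test point with the first block of the $\Sigma[0,s]$ predicate of $F_i$. The statement is thus a $\Sigma[0,s]$ predicate, and by \eqref{eq:S} the set $S_i$ has a $\Pi[0,s]$ predicate. If $i>q$, then $f_i$ is linear, and so is this predicate. Adding a dummy block proves the claim for $F_{i-1}$.

Put $b:=r-q+1$. If $q=1$, then Lemma~\ref{lem:test}, applied to $F_1$ and the inequality $f_1\le\tau$, places the problem in $\Sigma[0,b]$. If $q\ge2$, the previous paragraph gives a $\Pi[0,b]$ predicate for $S_q$. We now use \eqref{eq:S} as it stands, with a real quantifier over $\bz'$. If $S_{i+1}$, and hence $F_i$, has a $\Pi[j,b]$ predicate, then $S_i$ has a $\Pi[j+1,b]$ predicate. Therefore $F_1$ has a $\Pi[q-2,b]$ predicate, and the threshold question adds one existential real block.
\end{proof}

\subsection{Hardness Result}\label{sec:lower}

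We view \eqref{eq:class} as a game between two players. The player who chooses $\bx_a$ is the \emph{last mover}, and the other is the \emph{opponent}. Two lemmas bring this game into a form that a bounded multilevel program can simulate. The first separates the Boolean blocks from the real variables. It uses the decomposition of Frank and Tardos~\cite{FT}, in the spirit of the transfer theorem of Fournier and Koiran~\cite{FK}.

\begin{lemma}\label{lem:oracle}
Let $a,b\ge1$. For every language in $\Sigma[a,b]$, one can compute from an instance, in polynomial time, a nonnegative integer polynomial $P(\bx_1,\dots,\bx_a,\bxi)$ of degree at most four and a quantified Boolean formula with prefix $\forall\exists\cdots$ of $b$ blocks, defining a set $\Xi$ of binary vectors $\bxi$, with the following property. The instance is in the language if and only if the first player wins the game in which $\bx_1,\dots,\bx_a\in\R^n$ are chosen alternately, and the last mover wins when $P(\bx,\bxi)=0$ for some $\bxi\in\Xi$.
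\end{lemma}

\begin{proof}
Let $\mathbf X\in\R^N$ list the monomials in the real variables of \eqref{eq:class}, up to the degree of the queries. Every query has the form $\mathbf c^\top\mathbf X$, where $\mathbf c$ is integral and $\|\mathbf c\|_1<2^L$ for a polynomially bounded $L\ge1$. We claim that there are reals $\lambda_i>0$ and integer vectors $\bd_i$ with $\|\bd_i\|_\infty\le2^{LN}$ such that
\begin{equation}\label{eq:FT}
\mathbf X=\sum_{j=1}^N\lambda_j\bd_j,\qquad\Big\|\mathbf X-\sum_{j\le i}\lambda_j\bd_j\Big\|_\infty\le2^{-L}\lambda_i\quad(i=1,\dots,N).
\end{equation}
Let $\mathbf Y\neq\mathbf 0$ be the current remainder. Dirichlet's theorem gives an integer $1\le t\le2^{LN}$ and an integer vector $\bd$ within $2^{-L}$ of $t\mathbf Y/\|\mathbf Y\|_\infty$ in every coordinate. With $\lambda:=\|\mathbf Y\|_\infty/t$, the new remainder $\mathbf Y-\lambda\bd$ satisfies the required bound. Its support is smaller, because it vanishes wherever $|Y_j|\in\{0,\|\mathbf Y\|_\infty\}$. Once the remainder is zero, take $\lambda=1$ and $\bd=\mathbf 0$.

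For any decomposition \eqref{eq:FT}, the sign of $\mathbf c^\top\mathbf X$ is that of the first nonzero integer $\mathbf c^\top\bd_i$, and is zero if there is none. So the bits $\bxi$ of the vectors $\bd_i$ determine the answers to all queries. Let $\Xi$ be the set of those $\bxi$ for which the last mover wins the Boolean part of \eqref{eq:class} when queries are answered in this way. The opponent moves first in that part, so the Cook--Levin construction gives a formula for $\Xi$ with the stated prefix.

The last mover now also supplies the $\lambda_i$, and must satisfy $\lambda_i>0$ and \eqref{eq:FT}. With additional variables for products, inverses and square roots of slacks, these conditions become quadratic equations. Let $P$ be the sum of their squares.
\end{proof}

In particular, $\Sigma[a,b]$ equals $\Sigma_a\R$ with a $\Sigma^p_b$ oracle for Boolean queries, and $\Sigma[1,1]=\exists\R^{\NP}$. The reverse inclusion follows as usual, by letting the last mover guess the oracle answers.

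The second lemma makes all moves bounded and the winning condition closed. Even without an oracle, such a normal form is proved in~\cite{SS} only for $a\le2$ and is conjectured there in general, so we give a full proof. The difficulty is that a player can exploit any fixed tolerance by moving very close to the boundary of a winning region. We therefore offer $n+1$ widely separated scales, and let the other player pick one of them after the move. Several scales are also used in the compact approximations of Gabrielov and Vorobjov~\cite{GV}, and we replace infinitesimals by repeated squaring as in~\cite{Koiran}.

\begin{lemma}\label{lem:compact}
The game of Lemma~\ref{lem:oracle} can be transformed in polynomial time into a game with the same winner and the following form. The moves $\bx_1,\dots,\bx_a$ are chosen in unit cubes, and $\bxi$ is a subvector of $\bx_a$. The last mover wins if and only if
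\begin{equation}\label{eq:win}
p_1(\bx)\ge0,\ \dots,\ p_m(\bx)\ge0\quad\text{and}\quad\bxi\in\Xi .
\end{equation}
The $p_j$ are integer polynomials of degree at most two, and the inequalities force $\bxi$ to be binary.
\end{lemma}

\begin{proof}
We regard the choice of $\bxi\in\Xi$ as part of move $a$. For $i\le a$, let $W_i$ be the set of positions $\bx_{<i}$ from which the player making move $i$ wins. Let $W_{a+1}:=\{(\bx,\bxi):P(\bx,\bxi)\ne0\}$. Thus a position is in $W_i$ if and only if some move leads to a position outside $W_{i+1}$.

\emph{Step 1: a bounded game.} A \emph{schedule} of depth $0$ is a number $H\ge1$. A schedule of depth $h\ge1$ is a tuple $\sigma=(R,\sigma_1,\dots,\sigma_{n+1})$, consisting of a number $R\ge1$ and $n+1$ schedules of depth $h-1$. We read a schedule from left to right as a list of numbers. For schedules of depth $a+1-i$, define
\begin{align*}
v_{a+1}(\bx,\bxi;H)&:=\min\{1,\,H\,P(\bx,\bxi)\},\\
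v_i(\bx_{<i};\sigma)&:=\max_{\|\bx_i\|_\infty\le R}\ \min_{1\le j\le n+1}\big(1-v_{i+1}(\bx_{\le i};\sigma_j)\big).
\end{align*}
For $i=a$, the maximum also ranges over $\bxi\in\Xi$, and is $0$ if $\Xi$ is empty. In words, a player makes a move of norm at most $R$, after which the other player selects the schedule for the rest of the game. The sets $W_i$ and the functions $v_i$ are semialgebraic over $\mathbb Q$, so they are defined over every real closed field.

\emph{Step 2: infinitely separated scales.} Let $K_0\subseteq K$ be real closed fields. A schedule with entries in $K$ is a \emph{tower over $K_0$} if its first entry exceeds all elements of $K_0$, and each later entry exceeds all powers of the preceding one. Write $s\approx t$ if $|s-t|$ is smaller than every positive rational. We claim that, for every position $\bx_{<i}$ with coordinates in $K_0$ and every tower $\sigma$ over $K_0$,
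\begin{equation}\label{eq:claim}
v_i(\bx_{<i};\sigma)\approx1\ \text{ if }\bx_{<i}\in W_i,\qquad v_i(\bx_{<i};\sigma)\approx0\ \text{ otherwise.}
\end{equation}
We use backward induction on $i$, for all $K_0$ simultaneously. For $i=a+1$, either $P=0$, or $1/P\in K_0$ and hence $HP>1$.

Let $i\le a$. If $\bx_{<i}\in W_i$, then by the Tarski--Seidenberg principle there is a winning move with coordinates in $K_0$. Its norm is less than $R$, and each $\sigma_j$ is a tower over $K_0$. Hence $v_i\approx1$ by induction.

Suppose now that $\bx_{<i}\notin W_i$. Consider any move $\by\in K^n$ with $\|\by\|_\infty\le R$, together with any $\bxi\in\Xi$ if $i=a$. We must find $j$ with $v_{i+1}(\bx_{<i},\by;\sigma_j)\approx1$. Let $E$ be the real closure of $K_0(\by)$ in $K$. Put $B_0:=R$, let $B_j$ be the last entry of $\sigma_j$, and define
\[
O_j:=\{t\in E:\ |t|\le B_j^N\text{ for some positive integer }N\},\qquad j=0,\dots,n+1 .
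\]
These are nested convex subrings of $E$, and hence valuation rings. They contain $K_0$ and the coordinates of $\by$. We use two standard facts; see, e.g.,~\cite{KS}.
\begin{itemize}
\item The rank of a valuation that is trivial on $K_0$ is at most the transcendence degree of $E$ over $K_0$, which is at most $n$. So at most $n+1$ of the rings $O_j$ are distinct.
\item A maximal subfield of a convex subring of a real closed field is real closed, and it maps onto the residue field.
\end{itemize}
By the first fact, $O_{j-1}=O_j$ for some $j\ge1$. Let $K_1\supseteq K_0$ be a maximal subfield of this ring. By the second fact, there is $\tilde\by\in K_1^n$ such that no coordinate of $\by-\tilde\by$ is invertible in $O_j$. That is,
\begin{equation}\label{eq:close}
\|\by-\tilde\by\|_\infty<B_j^{-N}\quad\text{for every positive integer }N.
\end{equation}
Since $K_1\subseteq O_{j-1}$, the schedule $\sigma_j$ is a tower over $K_1$. Since $\bx_{<i}\notin W_i$, we have $(\bx_{<i},\tilde\by)\in W_{i+1}$. The induction hypothesis over $K_1$ gives $v_{i+1}(\bx_{<i},\tilde\by;\sigma_j)\approx1$.

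The function $v_{i+1}(\cdot\,;\sigma_j)$ is obtained from $\min\{1,HP\}$ by subtractions from $1$ and by maxima and minima over sets that do not depend on its argument. All entries of $\sigma_j$ and all coordinates involved are at most $B_j$ in absolute value. On this range, the function is therefore Lipschitz with constant $CB_j^4$, where $C$ is rational and depends only on $P$. By \eqref{eq:close}, $v_{i+1}(\bx_{<i},\by;\sigma_j)\approx1$. This proves \eqref{eq:claim}.

\emph{Step 3: explicit scales.} A schedule of depth $a$ has $T=O((n+1)^a)$ entries $H_1,\dots,H_T$. By \eqref{eq:claim}, every tower $\sigma$ over the real algebraic numbers satisfies $v_1(\sigma)\ge2/3$ if the first player wins, and $v_1(\sigma)\le1/3$ otherwise. Each of these two inequalities is a formula in $H_1,\dots,H_T$ with real quantifier blocks nested to depth $a$. The choices of $j$ and $\bxi$ appear in it as finite conjunctions and disjunctions. Apply \textbf{QE} from the inside out. As $a$ is fixed, we obtain sign conditions on integer polynomials whose degrees and coefficient sizes are at most $2^s$, with $s$ polynomially bounded.

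At a tower, the sign of such a polynomial is that of its leading coefficient in the lexicographic order in which $H_T$ is most significant. The same is true at
\[
H_t:=2^{2^{tM}},\qquad t=1,\dots,T,
\]
for a suitable polynomially bounded $M>s$. Indeed, the leading monomial then exceeds every other monomial by a factor of at least $H_1$, and we can ensure that $H_1>2^{2^s}(2^s+1)^T$. Hence this explicit schedule also gives $v_1\ge2/3$ or $v_1\le1/3$, according to the winner.

After move $a$, it is optimal for the opponent to select the largest available $H$, so this selection can be fixed. We obtain a game with $a$ moves, each after the first consisting of an index and a bounded vector. Declaring that the last mover wins when $HP\le1/2$ and $\bxi\in\Xi$ preserves the winner.

\emph{Step 4: encoding.} Encode a vector of norm at most $R$ as $R(2\bu-\mathbf 1)$ with $\bu\in[0,1]^n$. Encode an index by a vector $\mathbf e\in[0,1]^{n+1}$. In move $a$, the last mover supplies for each index a binary vector $\mathbf s$ with $\mathbf 1^\top\mathbf s=1$, which states the selected value. For the last mover's own indices, we require $\mathbf s=\mathbf e$. For the opponent's indices, we require $\mathbf s^\top\mathbf e\ge e_j$ for all $j$. The opponent can thus enforce any index by playing a unit vector. The last mover can read any $\mathbf e$ of the opponent as its first maximal coordinate, and cannot postpone a choice of their own. So the winner is unchanged.

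The last mover also supplies the numbers $1/H_t\in[0,1]$, which are determined by $TM$ successive squarings of $1/2$. The reciprocals of the selected entries of the schedule are polynomials of bounded degree in these numbers and the vectors $\mathbf s$. Multiplying $HP\le1/2$ by $1/H$ and by the fourth powers of the reciprocals of the selected radii gives a polynomial inequality of bounded degree in variables from $[0,1]$. Additional variables for products, again in $[0,1]$, reduce all degrees to two. Finally, binarity is expressed by $t^2=t$, and each equation by two inequalities.
\end{proof}

It remains to test \eqref{eq:win} using linear constraints only. Ketkov and Prokopyev \cite[Theorem~6]{KP} enforce one bilinear inequality by giving a nonconvex follower a profitable deviation when it fails. We give level $q$ one deviation for each inequality, and observe that its objective can be \emph{convex} if a lower linear level makes the deviations binary. Binary decisions are enforced by penalties, as in~\cite{Jeroslow}.

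\begin{theorem}\label{thm:lower}
For every problem type, \textup{[\textbf{MQP}]} is $\Sigma[q-1,\,r-q+1]$-complete. Hardness holds under Assumption~\textup{\textbf{A1}}, with all variables in $[0,1]$ and all objectives other than $f_q$ linear. In the hard instances, the optimum is attained and equals one of two given consecutive integers.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. Put $a:=q-1$ and $b:=r-a$, assume first that $a\ge1$, and consider the game of Lemma~\ref{lem:compact}.

The condition $\bxi\notin\Xi$ says that the first player wins a Boolean game with moves $\bw_1,\dots,\bw_b$. By adding variables to $\bw_b$, we may assume that the player who chooses $\bw_b$ wins exactly when a given formula in conjunctive normal form is satisfied. We may also assume that no variable occurs twice in a clause. For arguments in the unit cube, let $\pi(\bxi,\bw)$ be the minimum of $1$ and the sums of literals of all clauses, where a negated variable $t$ is read as $1-t$. Put $\hat\pi:=\pi$ if $b$ is odd, and $\hat\pi:=1-\pi$ otherwise. Define $V_b:=\hat\pi$, and let $V_{j-1}$ be the maximum (for odd $j$) or the minimum (for even $j$) of $V_j$ over binary $\bw_j$. Each $V_j$ is $1$-Lipschitz in the $\ell_1$ norm. For binary $\bxi$, we have $V_0(\bxi)=0$ if $\bxi\in\Xi$, and $V_0(\bxi)=1$ otherwise.

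\emph{The case $q<k$.} Here $r=k-1$. All variables are restricted to $[0,1]$. Level $i\le a$ controls $\bx_i$, and level $a+j$ controls $\bw_j$ for $j=1,\dots,b$. For each $\ell=1,\dots,m$, level $q=a+1$ also controls a scalar $\alpha_\ell$ and vectors $\by_\ell,\by'_\ell$, subject to
\begin{equation}\label{eq:split}
\by_\ell+\by'_\ell=\bx,\qquad\by_\ell\le\alpha_\ell\mathbf 1,\qquad\by'_\ell\le(1-\alpha_\ell)\mathbf 1 .
\end{equation}
Choose an integer $\gamma>0$ of polynomial size such that all functions $p_\ell+\gamma\|\cdot\|^2$ are convex, and define the convex quadratic functions
\[
c_\ell:=p_\ell(\by_\ell)-(1-\alpha_\ell)\,p_\ell(\mathbf 0)+\gamma\|\by_\ell\|^2+\gamma\|\by'_\ell\|^2 .
\]
If $\alpha_\ell$ is binary, then \eqref{eq:split} forces $\by_\ell=\alpha_\ell\bx$ and $\by'_\ell=(1-\alpha_\ell)\bx$, so that
\begin{equation}\label{eq:cost}
c_\ell=\gamma\|\bx\|^2+\alpha_\ell\,p_\ell(\bx).
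\end{equation}
Let $\Lambda\ge2$ be an integer of polynomial size that exceeds the Lipschitz constant of each $c_\ell$ on the unit cube, in the $\ell_\infty$ norm.

Level $k$ controls a variable $e_t$ for each coordinate $t$ of $\boldsymbol\alpha$ and $\bw$, and two more variables $\pi$ and $\omega$. Its constraints are
\[
e_t\le t,\qquad e_t\le1-t,\qquad\pi\le\text{the sum of literals of each clause},\qquad\omega\ge\alpha_\ell\ \ \forall\ell,\qquad\omega\ge\hat\pi .
\]
The objectives are
\begin{align*}
f_k&:=-\pi-\textstyle\sum_te_t,\\
f_{a+j}&:=(-1)^j\hat\pi+\Lambda\textstyle\sum_{t\in\bw_j}e_t&&(j=2,\dots,b),\\
f_q&:=\textstyle\sum_\ell c_\ell-\hat\pi+\Lambda\sum_{t\in(\boldsymbol\alpha,\bw_1)}e_t,\\
f_i&:=(-1)^{a-i}\,\omega&&(i=1,\dots,a).
\end{align*}
Assumption~\textbf{A1} holds, and $f_q$ is convex.

Level $k$ sets $e_t=\min\{t,1-t\}$ and $\pi=\pi(\bxi,\bw)$. We claim that, whatever the earlier decisions, all optimal solutions of level $a+j$ have binary $\bw_j$ and $\hat\pi=V_{j-1}$. By backward induction, the part of its objective that depends on $\bw_j$ equals $(-1)^jV_j+\Lambda\sum_{t\in\bw_j}\min\{t,1-t\}$. Rounding $\bw_j$ to a nearest binary vector removes the penalty and changes $V_j$ by at most $\sum_t\min\{t,1-t\}$. Since $\Lambda>1$, the claim follows.

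Similarly, round $\alpha_\ell$ to a nearest binary value $\bar\alpha_\ell$, and replace $(\by_\ell,\by'_\ell)$ by $(\bar\alpha_\ell\bx,(1-\bar\alpha_\ell)\bx)$. By \eqref{eq:split}, no coordinate changes by more than $\min\{\alpha_\ell,1-\alpha_\ell\}$. Hence $f_q$ strictly decreases unless $\alpha_\ell$ was already binary. By \eqref{eq:cost}, the optimal choices are therefore $\alpha_\ell=1$ if $p_\ell(\bx)<0$, $\alpha_\ell=0$ if $p_\ell(\bx)>0$, and both values if $p_\ell(\bx)=0$. The optimal value of level $q$ is
\begin{equation}\label{eq:value}
m\gamma\|\bx\|^2+\sum_{\ell}\min\{0,p_\ell(\bx)\}-V_0(\bxi).
\end{equation}

None of the objectives $f_q,\dots,f_k$ involves $\omega$, so these levels leave $\omega$ free within its constraints. If some $p_\ell(\bx)$ is negative, then $\omega=1$. Otherwise, $\bxi$ is binary and $\boldsymbol\alpha=\mathbf 0$ is optimal, so the least possible value of $\omega$ is $V_0(\bxi)$. Thus the minimum of $\omega$ over the fiber of $S_q$ over $\bx$ is $0$ if \eqref{eq:win} holds, and $1$ otherwise. Level $a$ minimizes $\omega$, and the levels above it alternately maximize and minimize it. By induction, each of these levels has optimal solutions. In all of them, $\omega=0$ if the last mover wins from the current position, and $\omega=1$ otherwise. The first player therefore wins if and only if the optimal value is at most $\tau$, where $\tau=0$ for odd $a$ and $\tau=-1$ for even $a$.

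\emph{The case $q=k$.} Here $b=1$, and the last objective may be nonconvex. Let level $k$ control $\boldsymbol\alpha$, the vectors $\by_\ell$, $\by'_\ell$ and $\bw_1$, and the variables $\pi$ and $\omega$. Its objective is $f_q$, with each $e_t$ replaced by $2t(1-t)$. This expression vanishes for binary $t$ and is at least $\min\{t,1-t\}$, so the analysis above, including \eqref{eq:value}, is unchanged.

Finally, if $a=0$, start from a quantified Boolean formula with $b$ blocks, and omit $\bx$, $\boldsymbol\alpha$, $\by_\ell$, $\by'_\ell$ and $\omega$. The optimal value is then $-V_0\in\{-1,0\}$.
\end{proof}

\begin{corollary}\label{cor:alg}
Every algebraic number in $[0,1]$ is the optimal value of a trilevel program that satisfies \textup{\textbf{A1}}, has a convex quadratic objective at the middle level, and has linear objectives at the other two. The algebraic degree of the optimal value can be $2^n$ for instances of size polynomial in $n$.
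\end{corollary}

\begin{proof}
Use the construction above with $k=3$ and $a=1$, omit $\bw_1$ and $\pi$, and let the leader minimize $x_1+2\omega$, where $x_1$ is the first coordinate of $\bx$. The optimal value is the minimum of $x_1$ over $\{\bx\in[0,1]^N:p_\ell(\bx)\ge0\ \forall\ell\}$, provided that this set is nonempty. With variables for the powers of $x_1$, such a system can express a polynomial equation and an isolating interval. With $n$ squarings, it expresses $x_1^{2^n}=1/2$, whose positive root has degree $2^n$.
\end{proof}

\section{Complexity of Pessimistic and Fixed-Dimensional Programs}\label{sec:variants}

\subsection{Pessimistic Bilevel Programs}

Let $k=2$, write $\bz=(\bx,\by)$, and let $R(\bx)$ be the fiber of $S_2$ over $\bx$. As in~\cite{KP}, the pessimistic leader must satisfy the constraints for every optimal response. The threshold problem is
\[
[\textbf{PBQP}]:\qquad\exists\bx:\quad R(\bx)\neq\emptyset,\quad\text{and}\quad(\bx,\by)\in Z_1,\ \ f_1(\bx,\by)\le\tau\quad\forall\,\by\in R(\bx).
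\]

\begin{theorem}\label{thm:pess}
\textup{[\textbf{PBQP}]} is $\exists\R^{\NP}$-complete. Hardness holds under Assumption~\textup{\textbf{A1}}, even when $f_2=0$.
\end{theorem}

\begin{proof}
Guess real vectors $\bx$ and $\by^*$. By the proof of Theorem~\ref{thm:upper}, the condition $\by^*\in R(\bx)$ is a $\Pi[0,1]$ predicate. Given this condition, $\bx$ fails if and only if some $\by$ satisfies
\begin{equation}\label{eq:viol}
(\bx,\by)\in Z_2,\qquad f_2(\bx,\by)\le f_2(\bx,\by^*),\qquad g(\bx,\by)<0,
\end{equation}
where $g$ is either $\tau-f_1$ or the slack of an inequality of $Z_1$. Suppose that such a $\by$ exists. Let $D$ be the cell containing $(\bx,\by)$ that is determined by the signs of the slacks of $Z_2$. By \eqref{eq:stat}, we have $\by\in D[f_2]_{\bx}\subseteq R(\bx)$. Lemma~\ref{lem:test}, applied to $D[f_2]$ and $g$, shows that a test point satisfies \eqref{eq:viol}. Hence the absence of solutions to \eqref{eq:viol} is a $\Pi[0,1]$ predicate, and the problem lies in $\Sigma[1,1]$.

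For hardness, take the instance of Theorem~\ref{thm:lower} for $q=k=2$, and denote its follower objective by $h(\by)$. Replace the follower's objective by $0$ and the leader's objective by $m\gamma\|\bx\|^2-h(\by)$. By \eqref{eq:value}, the worst-case value of $\bx$ is $\sum_\ell\max\{0,-p_\ell(\bx)\}+V_0(\bxi)$. It is at most $0$ if and only if \eqref{eq:win} holds.
\end{proof}

With a linear follower we have $r=q=1$, so the optimistic version is $\NP$-complete by Theorem~\ref{thm:lower}. For this problem type, the tie-breaking rule alone thus determines the hierarchy in which the problem is complete.

\subsection{Fixed Numbers of Upper-Level Variables}

Fixing $n_i$ does not directly bound the dimension of the quantifier in \eqref{eq:S}, because level $i$ also selects among the optimal responses of all lower levels. The next proof shows that test points suffice for this selection.

\begin{theorem}\label{thm:fixed}
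For every problem type, \textup{[\textbf{MQP}]} belongs to $\Sigma^p_r$ if $n_1,\dots,n_{q-1}$ are fixed. It is $\Sigma^p_r$-hard under Assumption~\textup{\textbf{A1}}, even when $n_1=\dots=n_{k-1}=1$.
\end{theorem}

\begin{proof}
\emph{Membership.} By Theorem~\ref{thm:upper}, we may assume that $q\ge2$. Write $\bz=(\bx,\by)$ with $\bx=\bz_{<q}$, and let $\bz\in F_i$ for some $i<q$. We construct a cell $D^i$ of polynomial size such that $\by\in D^i_{\bx}\subseteq(F_i)_{\bx}$. Recall that $F_q$ is a union of cells of polynomial size. Let $D^q\subseteq F_q$ be such a cell containing $\bz$, refined by the signs of the slacks of all constraints. Put $D^{j-1}:=D^j[f_j]$ for $j=q,\dots,i+1$. Suppose that $\by\in D^j_{\bx}\subseteq(F_j)_{\bx}$. Since $\bz\in S_j$, the point $\by$ minimizes $f_j(\bx,\cdot)$ on $D^j_{\bx}$. By \eqref{eq:stat}, $\by\in D^{j-1}_{\bx}\subseteq(S_j)_{\bx}$. The constraints of $Z_{j-1}$ hold on all of $D^q$, so $D^{j-1}_{\bx}\subseteq(F_{j-1})_{\bx}$, as required.

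By Lemma~\ref{lem:test}, each real quantifier in the proof of Theorem~\ref{thm:upper} may therefore be restricted to points $(\bx,\by)$ with $\by$ of the form \eqref{eq:test}. Here we treat $\rho$ and $\varepsilon$ as real variables. Such a point is specified by a bounded number of reals and polynomially many bits. We obtain a sentence with $r$ alternating blocks, a bounded total number of real variables, and queries of bounded degree.

Expand the Boolean quantifiers into conjunctions and disjunctions, and apply \textbf{QE} a bounded number of times. For each real variable, the truth of the remainder of the sentence then depends only on the signs of polynomials in this variable and the earlier ones. These polynomials have bounded degree and coefficients of polynomial size. The variable may thus be restricted to $0$, their roots, their roots shifted by $\pm1$, and midpoints of two roots. By induction along the prefix, each real variable may be restricted to algebraic numbers of bounded degree and polynomial size. Sign queries at a bounded number of such numbers can be answered in polynomial time~\cite{BPR}. Hence the problem lies in $\Sigma^p_r$.

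\emph{Hardness.} We first recall how a linear program evaluates a circuit. Consider gates $g_1,\dots,g_N$, each defined as the minimum of several affine forms in the parameters and the earlier gates. Let $g_i^*$ be their true values, and let $C\ge1$ bound the sum of the absolute coefficients of each form. Impose only the constraints that each gate is at most each of its forms, and let $s_i\ge0$ be the least slack at gate $i$. By induction, $|g_i-g_i^*|\le\sum_{l\le i}C^{i-l}s_l$ and $g_i-g^*_i\le-s_i+\sum_{l<i}C^{i-l}s_l$. With $\delta:=1/(3C)$, this gives
\begin{equation}\label{eq:gates}
\sum_i\delta^i(g_i-g_i^*)\le-\frac12\sum_i\delta^is_i .
\end{equation}
So $\mathbf g^*$ is the unique maximizer of $\sum_i\delta^ig_i$. This remains true under additional bounds that $\mathbf g^*$ satisfies.

For a scalar $x\in[0,1]$, define $\bw(x)\in[0,1]^n$ by $u_0:=x$ and
\[
w_i:=\min\{3u_{i-1},2\}-\min\{3u_{i-1},1\},\qquad u_i:=3u_{i-1}-2w_i\in[0,1].
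\]
This is a circuit of the above form with gates in $[0,2]$. Every binary vector $\bw$ is obtained, namely at $x=\sum_i2w_i3^{-i}$.

Take a quantified Boolean formula with $r$ blocks, and define $\pi$, $\hat\pi$ and $V_j$ as in the proof of Theorem~\ref{thm:lower} for $a=0$. Level $j<k$ controls a scalar $x_j\in[0,1]$ and minimizes $(-1)^j\hat\pi+2\sum_{t\in\bw_j}e_t$. If $r=k-1$, level $k$ is the linear program that evaluates the vectors $\bw_j=\bw(x_j)$, the penalties $e_t=\min\{t,1-t\}$ and the value $\pi$.

If $r=k$, level $k$ evaluates only the vectors $\bw_j$ for $j<k$ and their penalties. It also controls $\bw_k$ and $\pi$ as in Theorem~\ref{thm:lower}, and it minimizes
\[
-\pi+4\sum_{t\in\bw_k}t(1-t)-\Gamma\sum_i\delta^ig_i .
\]
Replacing $\mathbf g$ by $\mathbf g^*$ lowers the largest feasible $\pi$ by at most $C'\sum_is_i$, where $C'$ has polynomial size. By \eqref{eq:gates}, the gates are therefore exact once $\Gamma>2C'\delta^{-N}$.

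In both cases, the payoffs depend on $x_j$ only through $\bw(x_j)$, and level $j$ can realize every binary vector. The rounding argument of Theorem~\ref{thm:lower} thus applies, and the optimal value is $-V_0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For optimistic multilevel programs with linear constraints, the number of quantifier blocks is $k-1$ if the last objective is convex, and $k$ otherwise. The position of the quadratic objectives determines which of these blocks are real. A single convex quadratic objective at an intermediate level suffices to make all blocks above it real, and fixing the upper-level dimensions makes them Boolean again.

Several questions are not settled here. First, our results are completeness statements. Whether the classes actually differ, for example whether $\exists\R^{\NP}\neq\Sigma^p_2$, is an open problem of complexity theory. Second, we have treated pessimistic tie-breaking only for two levels, and not for every combination of objective types. Finally, our upper bounds apply to the problems with fixed \emph{follower} dimensions studied in~\cite{KP}, but we do not claim that they are tight there.

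\end{document}
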